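\documentclass[11pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumptions}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Op}{O_{\PP}}
\newcommand{\op}{o_{\PP}}
\newcommand{\dmax}{d_{\max}}

\begin{document}

\title{A short proof for the duration of a supercritical $SIR$ epidemic on a configuration model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lashari, Serafimovi\'c and Trapman determined the duration of a major $SIR$ outbreak on a configuration model with $n$ vertices, up to an error $o(\log n)$. We give a short, self-contained proof of their theorem. It covers general infectious periods, degrees of finite or infinite variance, and the necessity of their tail condition. One of their assumptions on the degrees turns out to be superfluous.

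The proof uses no branching processes. It follows a discounted count of the contacts that have yet to take place. One path count and one gambler's ruin estimate for this quantity control both the beginning and the end of the epidemic.

MSC Primary: 60K35, 92D30, 05C80; Secondary: 60G42
\end{abstract}

\section{Introduction}

An epidemic that takes off in a large population first grows exponentially, then passes quickly through the bulk of the population, and finally fades exponentially. Its duration should therefore be logarithmic in the population size $n$, with one contribution from the growth and one from the decline. Barbour \cite{Bar75} established this for the Markov $SIR$ (Susceptible, Infectious, Recovered) epidemic in a uniformly mixing population.

On the configuration model, the main part of a Markov epidemic is described by Bohman and Picollelli \cite{BP12} and by Janson, Luczak and Windridge \cite{JLW14}. For bounded degrees and more general infectious periods, Barbour and Reinert \cite{BR13} approximate the epidemic curve and Ball \cite{Ball21} proves central limit theorems for the final size. If nobody recovers, the epidemic is a form of first passage percolation. Typical distances for that model are studied in \cite{BHH17}, and the time to reach the last vertex in \cite{ADL10,AL15,MS19}.

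Lashari, Serafimovi\'c and Trapman \cite{LST} found the duration of the whole epidemic. They showed that a major outbreak lasts $(1/\alpha'+1/|\alpha^*|+o(1))\log n$, for explicit rates $\alpha'$ and $\alpha^*$, exactly when the infectious period has a sufficiently light tail. Theirs is the only earlier proof that we know of. It obtains the initial phase from \cite{BR13}, and the final size by adapting \cite{BST14}. It then encloses the final phase between two subcritical general branching processes and applies limit theorems for their survival probabilities.

Here we work with the epidemic itself, one contact at a time. Every contact that is scheduled for a future time $s$ is given the value $e^{-xs}$, and we add up these values. The sign of the drift of the sum changes at $x=\alpha'$ early in the epidemic, and at $x=\alpha^*$ late in it. For negative drift we use a first moment bound, and for positive drift a gambler's ruin bound. Each bound is applied at both ends of the epidemic, which gives the four inequalities in the theorem. The only results we assume are the inequalities of Markov and Chebyshev, Doob's $L^2$ inequality, and the maximal inequality for non-negative supermartingales.

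The ingredients have the following origins. From \cite{LST} we keep the division into phases, the construction of the graph along with the epidemic, the shortened infectious periods used for weak extinction, and the argument for necessity. Our law of large numbers is of the kind proved by Molloy and Reed \cite{MR98} and Janson and Luczak \cite{JL09}; see also \cite{BP12,JLW14}. In a branching process the discounted sum is Nerman's martingale \cite{Ner81}. The ruin bound is Lundberg's inequality, with the martingale proof of Gerber \cite{Ger73}. Path counting (e.g.\ \cite{Jan10}) and the switching used in the appendix (e.g.\ \cite{McK85}) are standard. Our contribution is to apply the discounted sum directly to the finite graph, at both ends of the epidemic, so that no coupling or branching process limit theorem is needed.

\subsection{Outline of paper}

Section \ref{sec:def} contains the model and the theorems, and reduces the theorems to two lemmas. Section \ref{sec:graph} constructs the epidemic and proves the basic estimates. After brief heuristics in Section \ref{sec:heur}, we treat the initial stage in Section \ref{sec:init} and the final stage in Section \ref{sec:final}. Appendix \ref{app} shows that merging parallel edges does not affect the results.

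\section{Definitions, notation and main results}\label{sec:def}

\subsection{Basic notation}

Limits are taken as $n\to\infty$, and constants do not depend on $n$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$. We say that $B$ holds \emph{w.h.p.\ on $A$} if $\PP(A\setminus B)\to0$. The symbols $\Op$ and $\op$ have their usual meaning, and $a\wedge b=\min(a,b)$.

\subsection{The random graph and assumptions on the degrees}

Let $V$ be a set of $n$ vertices. Vertex $v$ carries $d_v\ge1$ half-edges, and the total number $\ell=\sum_v d_v$ of half-edges is even. The edges are formed by a uniformly random pairing of the half-edges.

\begin{assumption}\label{ass}
There is a random variable $D$ on $\{1,2,\dots\}$, with $p_d=\PP(D=d)$, such that
\begin{itemize}
\item[(A1)] $n^{-1}|\{v:d_v=d\}|\to p_d$ for every $d$,
\item[(A2)] $n^{-1}\ell\to\EE[D]<\infty$,
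\item[(A3)] $n^{-1}\sum_v d_v^2\to\EE[D^2]\le\infty$.
\end{itemize}
\end{assumption}

By (A1) and (A2) the degrees are uniformly integrable. Thus any $o(n)$ vertices have total degree $o(n)$, and in particular $\dmax=\max_v d_v=o(n)$. Put
\[
\tilde p_d=\frac{d\,p_d}{\EE[D]},\qquad G(\theta)=\sum_{d\ge1}\tilde p_d\,\theta^{d-1}\quad(0\le\theta\le1).
\]

\subsection{The $SIR$ epidemic}

At time $0$ a uniformly chosen vertex $v_0$ is infectious and all others are susceptible. An infectious vertex makes contacts along each of its edges at rate $\beta>0$, and a susceptible vertex that is contacted becomes infectious at once. The infectious periods are independent copies of a $[0,\infty]$-valued random variable $L$, and recovery is permanent. We call a vertex \emph{infected} if it is infectious or recovered.

Parallel edges may be kept, each with its own contacts, as in the construction on which the proofs of \cite{LST} are based. They may also be merged, as in the description of the model in \cite[Section 2.2]{LST}. Our results hold under both conventions. We keep parallel edges in the main text and merge them in Appendix \ref{app}.

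For real $x$, define
\[
\varphi(x)=\int_0^\infty e^{-xt}\,\beta e^{-\beta t}\,\PP(L>t)\,dt,\qquad \psi=\varphi(0),\qquad R_0=\psi\,G'(1).
\]
Throughout we assume that $1<R_0\le\infty$.

\subsection{The main results}

Let $\cM$ be the event of a \emph{major outbreak}, meaning that more than $\log n$ initially susceptible vertices become infected. The time $T^*$ of \emph{strong extinction} is the first time at which no vertex is infectious. The time $T^\dagger$ of \emph{weak extinction} is the first time at which no infectious vertex has a susceptible neighbor.

Let $Q$ be the smallest zero in $[0,1]$ of
\[
f(\theta)=\theta-(1-\psi)-\psi G(\theta).
\]
In the notation of \cite{LST}, $\tilde q^*=G(Q)$ and $Q=1-\psi+\psi\tilde q^*$. If $G'(1)<\infty$, let $\alpha'>0$ solve $G'(1)\varphi(\alpha')=1$, and otherwise put $\alpha'=\infty$. Finally, let
\[
\alpha^*=\inf\{x\in\mathbb{R}:G'(Q)\varphi(x)<1\}.
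\]

\begin{lemma}\label{lem:basic}
We have $Q<1$ and $\alpha^*<0$. The function $f$ is negative on $[0,Q)$ and positive on $(Q,1)$. If $Q>0$, then $\alpha^*$ is finite, $G'(Q)\varphi(x)<1$ for $x>\alpha^*$, and $G'(Q)\varphi(x)>1$ for $x<\alpha^*$.
\end{lemma}

\begin{proof}
Since $R_0>1$, we have $\psi>0$ and $\PP(D\ge3)>0$, so $f$ is strictly concave. Also $f(0)\le0=f(1)$ and $f'(1)=1-R_0<0$. This gives $Q<1$, the signs of $f$, and $f'(Q)>0$, that is, $G'(Q)\varphi(0)<1$. The function $\varphi$ is finite and continuous on $(-\beta,\infty)$, is strictly decreasing where it is finite, and tends to $\infty$ as $x\to-\infty$. As $G'(Q)>0$ when $Q>0$, the remaining claims follow.
\end{proof}

The next two statements are Theorems 2.1 and 2.2 of \cite{LST}, without the fourth assumption on the degrees made there.

\begin{theorem}\label{thm:strong}
Let Assumptions \ref{ass} hold and let $R_0>1$. Then
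\[
\PP\left(\left|\frac{T^*}{\log n}-\left(\frac1{\alpha'}+\frac1{|\alpha^*|}\right)\right|>\epsilon\;\middle|\;\cM\right)\to0\qquad\text{for all }\epsilon>0
\]
if and only if
\begin{equation}\label{tail}
\EE[e^{yL}]<\infty\qquad\text{for all }y\in(0,|\alpha^*|).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:weak}
Let Assumptions \ref{ass} hold, and let $R_0>1$ and $Q>0$. Then
\[
\PP\left(\left|\frac{T^\dagger}{\log n}-\left(\frac1{\alpha'}+\frac1{|\alpha^*|}\right)\right|>\epsilon\;\middle|\;\cM\right)\to0\qquad\text{for all }\epsilon>0.
\]
\end{theorem}

\begin{remark}
We have $Q=0$ only when $p_1=0$ and $L=\infty$ almost surely. In that case $T^*=\infty$ and \eqref{tail} fails, so Theorem \ref{thm:strong} holds trivially. The condition $Q>0$ is implicit in \cite{LST}, where $\tilde q^*$ is taken to lie in $(0,1)$, and it cannot be dropped from Theorem \ref{thm:weak}. For example, if all degrees equal $3$, $\beta=1$ and $L=\infty$, then the formula gives $1$, whereas the limit for a random $3$-regular graph is $4/3$ by \cite{ADL10}.
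\end{remark}

From now on we assume that $Q>0$. Fix $\gamma\in(0,1-\EE[Q^D])$, and let $T_\gamma$ be the first time at which more than $\gamma n$ vertices are infected. Both theorems are immediate from the following two lemmas.

\begin{lemma}\label{lem:init}
We have $\liminf\PP(\cM)>0$. Given $\cM$, the ratio $T_\gamma/\log n$ converges in probability to $1/\alpha'$.
\end{lemma}

\begin{lemma}\label{lem:final}
Given $\cM$, the ratio $(T^\dagger-T_\gamma)/\log n$ converges in probability to $1/|\alpha^*|$. The same is true of $(T^*-T_\gamma)/\log n$ if and only if \eqref{tail} holds.
\end{lemma}

\section{The epidemic on the graph}\label{sec:graph}

\subsection{Constructing the graph along with the epidemic}

Give each vertex $v$ an infectious period $L_v$, and each half-edge $h$ an exponential variable $\tau_h$ of rate $\beta$. These \emph{clocks} are independent of each other, of $v_0$ and of the pairing. The \emph{weight} of a half-edge $h$ on $v$ is $W_h=\tau_h$ if $\tau_h<L_v$, and $W_h=\infty$ otherwise. It is the delay between the infection of $v$ and its first contact along $h$. Writing $W$ for a generic weight, we have
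\[
\EE[e^{-xW};W<\infty]=\varphi(x).
\]
Weights on different vertices are independent, and $\sum_v d_v^2\le\ell\dmax=o(n^2)$. Hence, for a deterministic set $B$ of half-edges and an interval $I\subset[0,\infty]$, Chebyshev's inequality gives
\begin{equation}\label{weights}
|\{h\in B:W_h\in I\}|=|B|\,\PP(W\in I)+\op(n).
\end{equation}

Let $\sigma_v$ be the time at which $v$ is infected, so that $\sigma_{v_0}=0$, and put $t_0=0$. Initially all half-edges are \emph{free}. A free half-edge $h$ of finite weight on an infected vertex $u$ is \emph{active}, and its \emph{contact time} is $s_h=\sigma_u+W_h$. Step $k\ge1$ of the construction is as follows.
\begin{quote}
Take the active half-edge with the smallest contact time, and call this time $t_k$. Reveal its partner. Both half-edges cease to be free. If the partner lies on a susceptible vertex, that vertex is infected at time $t_k$.
\end{quote}
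We stop when no active half-edge is left, and write $N$ for the number of steps. A half-edge that is removed as a partner points to a vertex that is already infected, so no infection is missed.

Let $S_k$ be the set of susceptible vertices after step $k$, let $S_k(d)$ consist of those of degree $d$, and let $\cA_k$ be the set of active half-edges. Then
\begin{equation}\label{window}
t_{k+1}\le s_h\le t_k+W_h\qquad\text{for }h\in\cA_k.
\end{equation}
Let $\cF_k$ be generated by $v_0$, the pairs revealed in the first $k$ steps, and the clocks of the vertices infected by then. The event $\{N\ge k\}$ and the time $t_k$ are determined by $\cF_{k-1}$. Given $\cF_k$, the $\ell-2k$ free half-edges are paired uniformly, and the clocks on $S_k$ have their original law and are independent of this pairing.

We measure the progress of the construction by
\[
\theta_k=\sqrt{1-2k/\ell},\qquad\text{and put}\qquad k(\theta)=\lfloor\ell(1-\theta^2)/2\rfloor .
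\]
Thus $\theta_k$ decreases from $1$, and $\ell\theta_k^2$ half-edges are free after step $k$.

\subsection{The bulk of the epidemic}

\begin{lemma}\label{lem:lln}
\begin{itemize}
\item[(a)] Uniformly in $k\le N$, we have $|S_k(d)|=np_d\theta_k^d+\op(n)$ for each $d$, and hence $|S_k|=n\EE[\theta_k^D]+\op(n)$.
\item[(b)] Uniformly in $k\le N$, we have $|\cA_k|=\ell\theta_kf(\theta_k)+\op(n)$. For every $\theta\in(0,Q)$, w.h.p.\ $N<k(\theta)$.
\item[(c)] Let $\theta\in(Q,1]$ satisfy $G'(\theta)<\infty$, and let $K=k(\theta)$. On $\{N\ge K\}$,
\[
\sum_{v\in S_K}d_v(d_v-1)=\ell\theta^2G'(\theta)+\op(n).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\theta\in(0,Q)$, and consider for now only $k\le N\wedge k(\theta)$. Condition on $v_0$ and on all clocks; the partner in each step is still uniform. Let $Z_k$ be the number of vertices in $S_k(d)$ with exactly $j$ half-edges of finite weight. Alternatively, let $Z_k$ be the number of free half-edges of infinite weight, and put $d=1$. In both cases the half-edges involved are not active. So step $k+1$ lowers $Z_k$ by one with probability $dZ_k/(\ell-2k-1)$, and otherwise leaves it unchanged. Hence $Z_k/\pi_k$, stopped at $N\wedge k(\theta)$, is a martingale, where
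\[
\pi_k=\prod_{i=0}^{k-1}\Big(1-\frac d{\ell-2i-1}\Big)=\theta_k^d+O(1/n).
\]
Its increments are bounded because $\theta_k\ge\theta$. Doob's inequality now gives $\max_k|Z_k-Z_0\theta_k^d|=\op(n)$.

Summing over $j$ gives the estimates in (a). Next multiply by $j$ and sum over $j$ and $d$, using \eqref{weights} and uniform integrability. This shows that the susceptible vertices carry $\psi\ell\theta_kG(\theta_k)+\op(n)$ half-edges of finite weight. There are also $(1-\psi)\ell\theta_k+\op(n)$ free half-edges of infinite weight. The rest of the $\ell\theta_k^2$ free half-edges are active, which gives the estimate in (b). Since $f(\theta)<0$, this estimate forces $N<k(\theta)$ w.h.p. So (a) and (b) hold for all $k\le N$.

For $\theta=1$, part (c) follows from (A2) and (A3). For $\theta<1$, each step infects a given susceptible vertex $v$ with probability at least $d_v/\ell$, so
\begin{equation}\label{hubs}
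\PP(N\ge K,\ v\in S_K)\le e^{-d_vK/\ell}.
\end{equation}
As $K/\ell$ is bounded away from $0$, the vertices of degree above $\Delta$ contribute at most $n\sup_{d>\Delta}d^2e^{-cd}$ to the expectation of the sum, for some $c>0$. Apply (a) to the other vertices and let $\Delta\to\infty$.
\end{proof}

\begin{lemma}\label{lem:middle}
Let $Q<\theta'<\theta<1$. There is a constant $C$ such that w.h.p.\ on $\{N\ge k(\theta)\}$ we have $N>k(\theta')$ and $t_{k(\theta')}\le t_{k(\theta)}+C$. Moreover, $T_\gamma=t_{k(\theta)}+\Op(1)$ on $\{N\ge k(\theta)\}$.
\end{lemma}

\begin{proof}
Since $f>0$ on $[\theta',\theta]$, Lemma \ref{lem:lln}(b) provides $\eta>0$ such that w.h.p.\ $|\cA_k|\ge2\eta\ell$ whenever $k(\theta)\le k\le N\wedge k(\theta')$. In particular, the construction does not stop in this range. Choose $b$ with $\PP(b<W<\infty)<\eta$. By \eqref{weights} and \eqref{window}, w.h.p.\ each of these sets $\cA_k$ contains at least $\eta\ell$ half-edges with contact time at most $t_k+b$. A step removes at most two of them, so the next $\lfloor\eta\ell/2\rfloor$ steps all take place by time $t_k+b$. A bounded number of such rounds leads from $k(\theta)$ to $k(\theta')$.

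For the last claim, choose $Q<\theta^-<\theta<\theta^+<1$ with $\EE[(\theta^-)^D]<1-\gamma<\EE[(\theta^+)^D]$. By Lemma \ref{lem:lln}(a), w.h.p.\ on $\{N\ge k(\theta)\}$ both $T_\gamma$ and $t_{k(\theta)}$ lie between $t_{k(\theta^+)}$ and $t_{k(\theta^-)}$.
\end{proof}

\subsection{Two estimates for discounted sums}

The first estimate is the path count.

\begin{lemma}\label{lem:paths}
Let $\theta\in(Q,1]$, $\theta'\in(0,\theta)$ and $x\in\mathbb{R}$ satisfy $\theta^2G'(\theta)\varphi(x)<\theta'^2$. Put $K=k(\theta)$, and let $U$ be the set of vertices infected in steps $K+1,\dots,k(\theta')$. There is a constant $C$ such that w.h.p.\ on $\{N\ge K\}$,
\[
\EE\Big[\sum_{v\in U}d_v\,e^{-x\sigma_v}\Bigm|\cF_K\Big]\le C\sum_{h\in\cA_K}e^{-xs_h}.
\]
\end{lemma}

\begin{proof}
Trace the infection of $v\in U$ back to step $K$. We obtain a chain that starts with some $h\in\cA_K$ and runs through distinct vertices $v_1,\dots,v_r=v$ of $S_K$, where $r\le k(\theta')-K$. If the chain leaves $v_i$ by the half-edge $g_i$, then
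\[
\sigma_v=s_h+W_{g_1}+\dots+W_{g_{r-1}}.
\]
There are $d_{v_i}(d_{v_i}-1)$ ways to enter and leave $v_i$, and $d_v$ ways to enter $v$. Given $\cF_K$, the $r$ prescribed pairs are all edges with probability
\[
\prod_{i=1}^r\frac1{\ell-2K-2i+1}\le(\ell\theta'^2)^{-r}.
\]
The weights $W_{g_i}$ lie on different susceptible vertices, so they are independent of each other and of the pairing. The conditional expectation is therefore at most
\[
\sum_{h\in\cA_K}e^{-xs_h}\sum_{r\ge1}\rho^{\,r-1}\,\frac{\sum_{v\in S_K}d_v^2}{\ell\theta'^2},
\qquad\text{where}\quad
\rho=\varphi(x)\,\frac{\sum_{v\in S_K}d_v(d_v-1)}{\ell\theta'^2}.
\]
By Lemma \ref{lem:lln}(c), w.h.p.\ $\rho$ is below a constant smaller than $1$, and $\sum_{v\in S_K}d_v^2$ is below a constant multiple of $\ell$.
\end{proof}

The second estimate is the ruin bound. Given a constant $\Delta$, call a half-edge \emph{short} if both its weight and the degree of its vertex are at most $\Delta$. Put
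\[
M_k(x)=\sum_{h\in\cA_k,\ h\text{ short}}e^{-xs_h}.
\]

\begin{lemma}\label{lem:ruin}
Let $\theta\in\{Q,1\}$ and $x\in\mathbb{R}$ satisfy $G'(\theta)\varphi(x)>1$. For every sufficiently large $\Delta$ there are $\delta,c,\lambda>0$ with the following property. Let $J\le K$ and $a>0$ be deterministic, possibly depending on $n$, with $\theta_J$ and $\theta_K$ within $2\delta$ of $\theta$. Let $w>0$ be $\cF_J$-measurable. Then there is an event $E$ with $\PP(E\mid\cF_J)\ge1-e^{-\lambda a}$ such that w.h.p.\ on $E$,
\begin{equation}\label{ruin}
M_k(x)\ge M_J(x)+c\sum_{i=J+1}^ke^{-xt_i}-aw
\end{equation}
for all $k\in[J,N\wedge K]$ such that $e^{-xt_i}\le w$ for $J<i\le k$.
\end{lemma}

\begin{proof}
Consider step $i\le N$. If it infects a vertex, let $Y_i$ be the sum of $e^{-xW_g}$ over the short half-edges $g$ of that vertex that remain free. Otherwise let $Y_i=0$. The half-edge that makes the contact has contact time $t_i$. Its partner, if short and active, has contact time in $[t_i,t_i+\Delta]$ by \eqref{window}. Hence
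\[
M_i(x)-M_{i-1}(x)\ge e^{-xt_i}X_i,\qquad
X_i=Y_i-1-e^{|x|\Delta}\,\ind(\text{the partner is active}).
\]
The variables $X_i$ are bounded by a constant. The partner lies on a susceptible vertex of degree $d$ with probability $d|S_{i-1}(d)|/(\ell-2i+1)$, and it is active with probability $(|\cA_{i-1}|-1)/(\ell-2i+1)$. By Lemma \ref{lem:lln}, uniformly in $i\le N$, we thus have $\EE[X_i\mid\cF_{i-1}]=\Gamma(\theta_i)+\op(1)$, where
\[
\Gamma(z)=\EE[e^{-xW};W\le\Delta]\sum_{d\le\Delta}(d-1)\tilde p_d\,z^{d-2}-1-e^{|x|\Delta}\,\frac{f(z)}z .
\]
Since $f(\theta)=0$, monotone convergence gives $\Gamma(\theta)\to G'(\theta)\varphi(x)-1>0$ as $\Delta\to\infty$. For large $\Delta$ we can therefore choose $\delta,c>0$ such that $\Gamma\ge3c$ within $2\delta$ of $\theta$. Then w.h.p.
\begin{equation}\label{drift}
\EE[X_i\mid\cF_{i-1}]\ge2c\qquad\text{for all }J<i\le N\wedge K.
\end{equation}

Take a constant $B\ge c$ with $|X_i-c|\le B$, and put $\lambda=c/B^2$. Let $\omega_i=e^{-xt_i}/w$ if $i\le N$, $e^{-xt_i}\le w$ and $\EE[X_i\mid\cF_{i-1}]\ge2c$. Let $\omega_i=0$ otherwise. For $i>J$ the stake $\omega_i\in[0,1]$ is $\cF_{i-1}$-measurable. As $e^{-z}\le1-z+z^2$ for $|z|\le1$,
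\[
\EE\big[e^{-\lambda\omega_i(X_i-c)}\mid\cF_{i-1}\big]\le1-\lambda\omega_ic+\lambda^2\omega_i^2B^2\le1.
\]
So $\exp\big(-\lambda\sum_{i=J+1}^k\omega_i(X_i-c)\big)$, $k\ge J$, is a non-negative supermartingale that starts at $1$. Let $E$ be the event that it never reaches $e^{\lambda a}$. The maximal inequality gives $\PP(E\mid\cF_J)\ge1-e^{-\lambda a}$. On $E$ we have $\sum_{i=J+1}^k\omega_i(X_i-c)>-a$ for all $k$, and together with \eqref{drift} this yields \eqref{ruin}.
\end{proof}

\section{Heuristics}\label{sec:heur}

This section only explains how the estimates fit together. When $\theta_k$ is near $\theta$, a step removes the term $e^{-xt_k}$ from $\sum_{h\in\cA_k}e^{-xs_h}$, and on average adds $G'(\theta)\varphi(x)$ times that amount. Near $\theta=1$ and $\theta=Q$ the partner is rarely active, so there is little other loss. The sum, which behaves like $|\cA_k|e^{-xt_k}$, should thus be roughly conserved for $x=\alpha'$ at the start and for $x=\alpha^*$ at the end. Then $|\cA_k|$ needs time $(\log n)/\alpha'$ to rise from $1$ to order $n$, and time $(\log n)/|\alpha^*|$ to fall back.

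In the proofs we take $x$ slightly above these values in Lemma \ref{lem:paths}, and slightly below them in Lemma \ref{lem:ruin}. For this reason it does not matter whether the equation $G'(Q)\varphi(x)=1$ has a solution.

\section{Proof of Lemma \ref{lem:init}}\label{sec:init}

\noindent\textbf{Step 1: major outbreaks occur.}
Fix $x\in(0,\alpha')$. Both $G'(1)\varphi(x)$ and $G'(1)\varphi(0)$ exceed $1$. Choose $\Delta,\delta,c,\lambda$ such that Lemma \ref{lem:ruin} holds at $\theta=1$ for both exponents $x$ and $0$, with $1-\delta>Q$. Put $K=k(1-\delta)$.

Note that $M_k(0)$ is the number of short active half-edges. Apply Lemma \ref{lem:ruin} with exponent $0$, $J=0$ and $w=1$. W.h.p.\ on $E$,
\begin{equation}\label{count}
M_k(0)\ge M_0(0)+ck-a\qquad\text{for all }k\le N\wedge K.
\end{equation}
Take $a=1/2$. For large $\Delta$, the event $E\cap\{M_0(0)\ge1\}$ has probability bounded away from $0$. On this event \eqref{count} forces $N>K$, because $M_N(0)=0$. By Lemma \ref{lem:lln}(a), $\cM$ holds w.h.p.\ on $\{N\ge K\}$. Hence $\liminf\PP(\cM)>0$, and whatever holds w.h.p.\ on $\cM$ also holds with conditional probability tending to $1$.

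\medskip\noindent\textbf{Step 2: upper bound.}
Now let $a>0$ be any constant, and fix an integer $J$ with $cJ-a\ge(a+1)e^{x\Delta}$. On $\cM$ we have $N>\log n>J$ for large $n$. So \eqref{count} gives $M_k(0)\ge cJ-a>0$ for $J\le k\le N\wedge K$. It follows that $N>K$ and, by \eqref{window}, that
\[
M_J(x)\ge e^{-x(t_J+\Delta)}M_J(0)\ge(a+1)e^{-xt_J}.
\]
Apply Lemma \ref{lem:ruin} again, with exponent $x$, this $J$, and $w=e^{-xt_J}$. We obtain
\[
\ell e^{-xt_K}\ge M_K(x)\ge M_J(x)-ae^{-xt_J}\ge e^{-xt_J}.
\]
Thus, outside an event of probability $2e^{-\lambda a}+o(1)$, a major outbreak satisfies $N>K$ and $t_K\le t_J+(\log\ell)/x$.

The vertex $v_0$ and the vertices infected in the first $J$ steps have degrees $\Op(1)$, by uniform integrability. The time $t_J$ is at most the sum of the finite weights on these vertices, so $t_J=\Op(1)$ on $\{N\ge J\}$. Since $a$ is arbitrary, for every $\epsilon>0$ we have $N>K$ and $t_K\le(1/x+\epsilon)\log n$ w.h.p.\ on $\cM$. Lemma \ref{lem:middle} now shows that for every $\theta\in(Q,1)$,
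\begin{equation}\label{marker}
N>k(\theta)\ \text{ w.h.p.\ on }\cM,\qquad\text{and}\qquad T_\gamma=t_{k(\theta)}+\Op(1)\ \text{ on }\cM\cap\{N>k(\theta)\}.
\end{equation}
Letting $x\uparrow\alpha'$ proves the upper bound. If $\alpha'=\infty$, nothing more is needed.

\medskip\noindent\textbf{Step 3: lower bound.}
Let $x>\alpha'$, and choose $\theta'\in(Q,1)$ with $G'(1)\varphi(x)<\theta'^2$. Apply Lemma \ref{lem:paths} with $\theta=1$. Its right-hand side is at most $Cd_{v_0}=\Op(1)$, so Markov's inequality gives
\[
|U|\,e^{-xt_{k(\theta')}}\le\sum_{v\in U}e^{-x\sigma_v}=\Op(1)\qquad\text{on }\{N\ge k(\theta')\}.
\]
On the same event $|U|=n(1-\EE[\theta'^D])+\op(n)$, by Lemma \ref{lem:lln}(a). Hence $t_{k(\theta')}\ge(\log n)/x-\Op(1)$. Use \eqref{marker} and let $x\downarrow\alpha'$. \qed

\section{The final stage of the epidemic}\label{sec:final}

We now prove Lemma \ref{lem:final}. By \eqref{marker}, we may replace $T_\gamma$ by $t_{k(\theta)}$ for any $\theta\in(Q,1)$, and work on $\{N>k(\theta)\}$.

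\subsection{Upper bound}

Let $0<y<|\alpha^*|$. By Lemma \ref{lem:basic}, $\varphi(-y)<\infty$, and we can choose $\theta'<Q<\theta$ so close to $Q$ that $\theta^2G'(\theta)\varphi(-y)<\theta'^2$. Let $K$ and $U$ be as in Lemma \ref{lem:paths}. By Lemma \ref{lem:lln}(b), w.h.p.\ $U$ contains every vertex infected after step $K$.

We treat both extinction times together. For $T=T^*$, assume \eqref{tail} and put $\Lambda_v=L_v$. For $T=T^\dagger$, put $\Lambda_v=\max_h(L_v\wedge\tau_h)$, where $h$ runs over the half-edges of $v$. By time $\sigma_v+\Lambda_v$ the vertex $v$ has then recovered or contacted all its neighbors, and
\[
\EE[e^{y\Lambda_v}]\le d_v\,\EE[e^{y(L_v\wedge\tau_h)}]=d_v\big(1+y\varphi(-y)/\beta\big).
\]
In both cases $\EE[e^{y\Lambda_v}]\le C'd_v$ for a constant $C'$, and $T$ is at most the largest value of $\sigma_v+\Lambda_v$ over the infected vertices. Vertices infected by step $K$ have $\sigma_v\le t_K$, so w.h.p.
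\begin{equation}\label{last}
e^{y(T-t_K)}\le\sum_{v\in V}e^{y\Lambda_v}+\sum_{v\in U}e^{y(\sigma_v-t_K)}e^{y\Lambda_v}.
\end{equation}
The first sum has mean $O(n)$. For $v\in S_K$, neither $\sigma_v$ nor the event $\{v\in U\}$ depends on the clocks of $v$. By Lemma \ref{lem:paths} with $x=-y$, and by \eqref{window}, the conditional mean of the second sum given $\cF_K$ is therefore w.h.p.\ at most
\[
CC'\sum_{h\in\cA_K}e^{y(s_h-t_K)}\le CC'\sum_{h:\,W_h<\infty}e^{yW_h}.
\]
The last sum has mean $\ell\varphi(-y)=O(n)$. So the right-hand side of \eqref{last} is $\Op(n)$, which means that $T\le t_K+(\log n)/y+\Op(1)$. Let $y\uparrow|\alpha^*|$.

\subsection{Lower bound}

Let $y>|\alpha^*|$ and $\epsilon\in(0,1)$. Apply Lemma \ref{lem:ruin} with $\theta=Q$ and $x=-y$, taking $\delta<Q\wedge(1-Q)$ and
\[
J=k(Q+\delta),\quad K=k(Q-\delta),\quad \bar t=t_J+\frac{1-\epsilon}{y}\log n,\quad w=e^{y\bar t},\quad a=\log n .
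\]
Let $k$ be the last step with $t_k\le\bar t$. W.h.p.\ on $\{N\ge J\}$ we have $k\le N<K$ by Lemma \ref{lem:lln}(b), and $k\ge k(Q+\delta/2)$ by Lemma \ref{lem:middle}. In particular $k-J\ge c'n$ for a constant $c'>0$, and \eqref{ruin} gives
\[
M_k(-y)\ge e^{yt_J}\big(cc'n-n^{1-\epsilon}\log n\big)>0.
\]
So a short half-edge is active after step $k$. Its contact time is at least $t_{k+1}>\bar t$, and hence its vertex was infected after time $\bar t-\Delta$. No infection takes place after $T^\dagger$, so $T^*\ge T^\dagger\ge\bar t-\Delta$. Let $y\downarrow|\alpha^*|$ and $\epsilon\downarrow0$.

\subsection{Necessity of condition \eqref{tail}}

Suppose that $\EE[e^{yL}]=\infty$ for some $y\in(0,|\alpha^*|)$, and fix $z\in(y,|\alpha^*|)$. The sequence $n\,\PP(L>(\log n)/z)$ is unbounded, since otherwise $\PP(L>t)=O(e^{-zt})$. Pass to a subsequence along which it tends to infinity.

Fix $\theta\in(Q,1)$. By Lemmas \ref{lem:lln}(a) and \ref{lem:middle}, there is $c>0$ such that w.h.p.\ on $\cM$ at least $cn$ vertices are infected after step $k(\theta)$. Their infectious periods are revealed one by one as independent copies of $L$. The probability that there are at least $cn$ of them, none exceeding $(\log n)/z$, is at most
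\[
\exp\big(-cn\,\PP(L>(\log n)/z)\big)\to0.
\]
Along the subsequence we thus have $T^*\ge t_{k(\theta)}+(\log n)/z$ w.h.p.\ on $\cM$. As $1/z>1/|\alpha^*|$, the convergence for $T^*$ fails. This completes the proof of Lemma \ref{lem:final}, and of Theorems \ref{thm:strong} and \ref{thm:weak}. \qed

\appendix
\section{Merging parallel edges}\label{app}

We show that the proof also applies when parallel edges are merged. Loops never transmit, so they need no attention.

\subsection{The construction}

Label the half-edges. Call a half-edge on $u$ that leads to $v\ne u$ \emph{redundant} if a half-edge on $u$ with a smaller label also leads to $v$. The merged model is obtained by forbidding transmission along redundant half-edges.

We make one change to the construction. When a step leads from $u$ to a susceptible vertex $v$, we \emph{inspect} the pair $\{u,v\}$: we reveal all edges between $u$ and $v$ and add this information to the filtration. We infect $v$ only if the contacting half-edge is not redundant. The additional half-edges revealed in this way remain free and are called \emph{exposed}. The other free half-edges are \emph{hidden}. A step is called exposed or hidden according to its contacting half-edge. All exposed half-edges lie on parallel edges, and so do all half-edges of susceptible vertices that are not free.

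Given $\cF_k$, the hidden half-edges are paired uniformly, subject to forming no edge between an inspected pair. Let $m$ be the largest total degree of a set of at most $\dmax$ vertices. Then $m=o(n)$, and each hidden half-edge has at most $m$ forbidden partners.

Let $P_v$ be the number of half-edges of $v$ that lie on parallel edges. Pair the half-edges of $v$ one at a time. Each leads to a neighbor found earlier with conditional probability at most $\epsilon_n=m/(\ell-2\dmax)\to0$, and $P_v$ is at most twice the number of such repeats. Hence, for large $n$,
\begin{equation}\label{parallel}
\EE[P_v]\le2\epsilon_nd_v,\qquad \PP(P_v>d_v/2)\le2^{d_v}\epsilon_n^{d_v/4}\le e^{-d_v}.
\end{equation}
We halt the construction if more than $\sqrt{\epsilon_n}\,\ell$ half-edges have ever been exposed. By \eqref{parallel}, w.h.p.\ this does not happen. So there are $o(n)$ exposed steps, and $\ell\theta_k^2-o(n)$ half-edges are hidden after step $k$. As before, we only need steps with $\theta_k$ bounded away from $0$.

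\begin{lemma}\label{lem:switch}
Pair $H$ half-edges uniformly among the pairings that avoid a list of forbidden pairs. Suppose that each half-edge has at most $m=o(H)$ forbidden partners. If $H>2r+2m$, then any $r$ given disjoint pairs are all edges with probability at most $(H-2r-2m)^{-r}$. Each allowed pair is an edge with probability $(1+o(1))/H$, uniformly.
\end{lemma}

\begin{proof}
Fix an allowed pair $hg$. Let $\Omega_1$ and $\Omega_0$ be the sets of admissible pairings with and without this edge. In a member of $\Omega_1$, choose a half-edge $h'\notin\{h,g\}$, with partner $g'$, and replace $hg,h'g'$ by $hh',gg'$. Between $H-2-2m$ and $H-2$ choices of $h'$ give an admissible pairing. Each member of $\Omega_0$ arises at most once, so $(H-2-2m)|\Omega_1|\le|\Omega_0|$. This proves the first claim for $r=1$, and successive conditioning gives it for all $r$.

A member of $\Omega_0$ fails to arise only if the partners of $h$ and $g$ form a forbidden pair. By the case $r=2$, this has probability at most $Hm/(H-4-2m)^2=o(1)$. Hence $(H-2)|\Omega_1|\ge|\Omega_0|-o(|\Omega_0|+|\Omega_1|)$, which gives the second claim.
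\end{proof}

Lemma \ref{lem:switch} has two consequences for a hidden step from a vertex $u$. Both hold uniformly, conditionally on the past.
\begin{itemize}
\item[(P1)] The law of the partner is within total variation distance $o(1)$ of the uniform law on the other free half-edges.
\item[(P2)] Suppose the partner lies on a susceptible vertex $v$, and $d_u\wedge d_v\le\Delta$ for a constant $\Delta$. Given the partner, a second edge joins $u$ and $v$ with probability $O(\Delta\dmax/n)=o(1)$.
\end{itemize}

\subsection{The estimates}

\noindent\textbf{Lemma \ref{lem:lln}.}
When $Z_k$ counts susceptible vertices, count only those whose half-edges are all free. The omitted vertices lie on parallel edges, so by \eqref{parallel} there are $\op(n)$ of them. By (P1), the bounded increments of $Z_k/\pi_k$ have conditional mean $o(1)$, except in the $o(n)$ exposed steps. Subtracting these means and applying Doob's inequality again gives $\max_k|Z_k-Z_0\theta_k^d|=\op(n)$. Parts (a) and (b) follow as before.

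For (c) with $\theta<1$ we need a substitute for \eqref{hubs}. Choose $\Delta$ such that the vertices of degree above $\Delta$ carry at most $K/4$ half-edges for large $n$. Fix $v$. Call a step \emph{risky} if it is hidden and starts from a vertex $u$ with $d_u\le\Delta$ for which $\{u,v\}$ has not been inspected. Of the first $K$ steps, at most $K/4+m+o(n)\le K/2$ are not risky. Unless $P_v>d_v/2$, the vertex $v$ has at least $d_v/2$ hidden half-edges for as long as it is susceptible. While it has that many, each risky step infects it with conditional probability at least $d_v/(3\ell)$, by Lemma \ref{lem:switch} and (P2). Therefore
\[
\PP(N\ge K,\ v\in S_K)\le e^{-d_vK/(6\ell)}+e^{-d_v}.
\]
This proves (c). It also shows that w.h.p.\ on $\{N\ge K\}$ all degrees in $S_K$ are at most $(\log n)^2$.

\medskip\noindent\textbf{Lemma \ref{lem:middle}.}
A step still removes exactly two free half-edges, so the proof is unchanged.

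\medskip\noindent\textbf{Lemma \ref{lem:paths}.}
For pairs of hidden half-edges, Lemma \ref{lem:switch} gives the same bound with $\ell\theta'^2-o(n)$ in place of $\ell\theta'^2$. Every revealed edge has an end outside $S_K$, so only the first edge of a chain can be exposed. If it is, then $h$ determines $v_1$ and the half-edge by which $v_1$ is entered. The normalized sum over $v_1$ is then replaced by a factor of at most $d_{v_1}$.

For $\theta=1$ nothing is exposed yet, and the lemma holds as stated. For $\theta<1$ it holds with $C(\log n)^2$ in place of $C$. This case is used only for \eqref{last}, where the extra factor adds $O(\log\log n)$ to the upper bound for $T$.

\medskip\noindent\textbf{Lemma \ref{lem:ruin}.}
Include only hidden short half-edges in $M_k(x)$. An exposed step then cannot decrease $M_k(x)$, and we give it the stake $\omega_i=0$. Suppose that a hidden step from $u$ finds parallel edges in its inspection. Then put $Y_i=0$. If $d_u\le\Delta$, also subtract $\Delta e^{|x|\Delta}$ from $X_i$, to account for the half-edges of $u$ that become exposed. The variables $X_i$ remain bounded, and by (P1) and (P2) their conditional means change by $o(1)$. So \eqref{ruin} holds with the sum restricted to hidden steps.

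This restriction affects none of the applications. In Section \ref{sec:final} it removes $o(n)$ of at least $c'n$ terms. In Section \ref{sec:init} the sum is needed only over the first $J$ steps, with $J$ fixed. By (P1) the degrees met in these steps are $\Op(1)$, so by (P2) w.h.p.\ no inspection finds a parallel edge and all these steps are hidden.

\medskip
The remaining arguments of Sections \ref{sec:init} and \ref{sec:final} apply word for word. Theorems \ref{thm:strong} and \ref{thm:weak} therefore also hold for the merged model. \qed

\end{document}
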